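\documentclass[10pt]{article}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\Im}{\operatorname{Im}}
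\renewcommand{\Re}{\operatorname{Re}}

\title{A uniform two-term eigenvalue estimate for spatio-spectral limiting operators on sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F,S\subset\R^d$, $d\ge2$, be sets of finite measure and finite perimeter, and let $\lambda_k(F,S)$ be the eigenvalues of the spatio-spectral limiting operator $T=B_SP_FB_S$. We prove that
\[
\#\{k:\lambda_k(F,S)>\epsilon\}=(2\pi)^{-d}|F||S|+\ln\Big(\frac{1-\epsilon}{\epsilon}\Big)\tr(T-T^2)+\Rem(F,S,\epsilon),
\]
where, with $\cP=\Per(F)\Per(S)$ and $L=\log(4+|F||S|/\cP)$,
\[
|\Rem(F,S,\epsilon)|\le C_{d,\epsilon}\,\cP\,L^{7/8}(\log L)^{3/8}.
\]
If one of the sets is convex, and the other is still arbitrary, we prove the optimal bound $|\Rem|\le C_{d,\epsilon}\,\cP$. At $\epsilon=1/2$ this extends to higher dimensions Landau's theorem on the index at which the eigenvalues cross $1/2$. The earlier non-asymptotic estimates, including that of Hughes--Israel--Mayeli \cite{HIM} and its recent refinements, locate the counting function only to within order $\cP L$ at best. Finally, we show by an example that the general estimate becomes false if its logarithmic factor is deleted.

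The proofs rest on a Szeg\H{o}-type formula for Wiener--Hopf determinants, whose error at each scale is controlled by the flatness of only one of the two boundaries.
\end{abstract}

\section{Introduction}

Let $d\ge 2$, and let $F,S\subset\R^d$ have finite positive measure. The formulas $P_Ff=\chi_Ff$ and $B_Sf=\mathcal F^{-1}[\chi_S\widehat f\,]$ define orthogonal projections on $L^2(\R^d)$, and $T=T_{F,S}=B_SP_FB_S$ is the associated \emph{spatio-spectral limiting operator}. Its eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\cdots>0$ measure how well functions with frequencies in $S$ can be concentrated on $F$. Their sum is $\tr T=(2\pi)^{-d}|F||S|$. We study the counting functions
\[
N_\epsilon(T)=\#\{k:\lambda_k>\epsilon\},\qquad M_\epsilon(T)=\#\{k:\epsilon<\lambda_k<1-\epsilon\}.
\]

Landau \cite{Landau75} showed that $N_\epsilon(T)/\tr T\to1$ when one of the sets is dilated. Hughes, Israel and Mayeli \cite{HIM} made this quantitative for bounded sets with maximally Ahlfors regular boundaries. If the regularity constants are $\kappa_{\partial F},\kappa_{\partial S}$, and if $\cH=\cH_{d-1}(\partial F)\cH_{d-1}(\partial S)\ge64^{d-1}$, their estimate reads
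\begin{equation}\label{eq:HIM}
|N_\epsilon(T)-(2\pi)^{-d}|F||S||\le \frac{C_d\,\cH}{\kappa_{\partial F}\kappa_{\partial S}}\Big\{\log(\cH)\log(\epsilon_0^{-1})^d+\log(\cH)^3\log(\epsilon_0^{-1})\Big\},
\end{equation}
where $\epsilon_0=\min\{\epsilon,1-\epsilon\}$. For fixed $\epsilon$, the three logarithms have since been reduced to one \cite{HIM26,AHIM}. When $\epsilon\neq1/2$ that last logarithm is really present.

We show that a single explicit term accounts for it, uniformly in the two sets. Define
\begin{equation}\label{eq:rem}
\Rem(F,S,\epsilon):=N_\epsilon(T)-(2\pi)^{-d}|F||S|-\ln\Big(\frac{1-\epsilon}{\epsilon}\Big)\tr(T-T^2).
\end{equation}
The new term can be computed without spectral information, since
\[
\tr(T-T^2)=(2\pi)^{-2d}\int_{\R^d}|\widehat{\chi_S}(u)|^2\,|F\setminus(F+u)|\,du .
\]
Write $\Per$ for the perimeter in the sense of De Giorgi, and set
\[
\cP:=\Per(F)\Per(S),\qquad L:=\log\Big(4+\frac{|F||S|}{\cP}\Big).
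\]
One has $\cP\le\cH$ and $\tr(T-T^2)\le C_d\cP L$. The isoperimetric inequality gives $L\le C_d\log(4+\cP)$.

\begin{theorem}\label{thm1}
There is an absolute constant $A$ such that, for all sets $F,S\subset\R^d$ of finite positive measure and finite perimeter, and all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main1}
|\Rem(F,S,\epsilon)|\le C_d\,\epsilon_0^{-A}\,\cP\,L^{7/8}(\log L)^{3/8}.
\end{equation}
\end{theorem}

This covers every pair of sets allowed in \eqref{eq:HIM}, and no regularity constant appears. A hypothesis on just one of the sets removes the logarithms altogether.

\begin{theorem}\label{thm2}
Let $F,S,\epsilon$ be as in Theorem \ref{thm1}.
\begin{enumerate}
\item[(a)] If $F$ or $S$ is convex, then $|\Rem(F,S,\epsilon)|\le C_d\,\epsilon_0^{-A}\,\cP$. In particular,
\begin{equation}\label{eq:half}
\big|N_{1/2}(T)-(2\pi)^{-d}|F||S|\big|\le C_d\Per(F)\Per(S).
\end{equation}
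\item[(b)] If $F$ is regular in the sense of \eqref{eq:regular} below, for instance a polyhedron or a bounded $C^{1,\beta}$ domain, then $|\Rem(F,S,\epsilon)|\le C_F\,\epsilon_0^{-A}\,\cP$. The constant does not depend on $S$, and it serves for all dilates of $F$.
\end{enumerate}
\end{theorem}

For $\epsilon<1/2$ we have $M_\epsilon=N_\epsilon-\lim_{\tau\uparrow1-\epsilon}N_\tau$. Hence the bounds in both theorems also hold for
\[
\Big|M_\epsilon(T)-2\ln\Big(\frac{1-\epsilon}{\epsilon}\Big)\tr(T-T^2)\Big|.
\]

It is natural to guess that the bound of Theorem \ref{thm2}(a) holds for all pairs of sets. It does not.

\begin{theorem}\label{thm3}
For every $d\ge2$ and every $A>0$ there are (non-convex) polyhedra $F,S\subset\R^d$ and $\epsilon\in(0,1)$ such that $|\Rem(F,S,\epsilon)|>A\,\epsilon_0^{-A}\,\cP$.
\end{theorem}

To prove Theorems \ref{thm1} and \ref{thm2}, we view $\pi N_\epsilon(T)$ as the argument of the Wiener--Hopf determinant $\det(1-T/\epsilon)$. The two terms subtracted in \eqref{eq:rem} are then the two terms of the strong Szeg\H{o} formula. We smooth the logarithm of the symbol at frequency scale $1/r$ and differentiate in $r$. Proposition \ref{prop:identity} shows that the derivative of the error is small when $F$ is nearly flat at spatial scale $r$, whatever $S$ may be. Proposition \ref{prop:geom} shows that every set of finite perimeter is nearly flat at most scales. For Theorem \ref{thm3} we corrugate both boundaries at many interlacing scales.

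\begin{remark}\label{rem:sharp}
The order $\cP$ in \eqref{eq:half} is optimal. For $F=S=[0,R]^{d-1}\times[0,1]$ with $R\ge1$, separation of variables gives $\lambda_1\le1/(2\pi)$. Thus $N_{1/2}(T)=0$, while $|F||S|$ is comparable to $\cP$.

A negative power of $\epsilon_0$ is also necessary. If $F$ is the unit ball, $S$ is a ball of radius $C_d\epsilon^{1/d}$, and $\epsilon$ is small, then $N_\epsilon(T)\ge1$, so $\Rem\ge1/2$, while $\cP$ is comparable to $\epsilon^{1-1/d}$.

We do not claim that the exponent $7/8$ is optimal. Also, Theorem \ref{thm3} does not decide whether the special case \eqref{eq:half} holds for all pairs of sets. Both questions are left open here.
\end{remark}

\subsection{Comparison to previous results}

For two intervals, Landau \cite{Landau93} proved that $N_{1/2}(T)$ differs from $\tr T$ by a bounded amount. Inequality \eqref{eq:half} is a higher-dimensional form of this result. Landau and Widom \cite{LW} found the second term in the asymptotics of $N_\epsilon(T)$ on the line.

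In higher dimensions, non-asymptotic bounds were obtained in \cite{IM,MRS,HIM}. For sets whose boundaries have finite upper Minkowski content, Kulikov and Dam Larsen \cite{KDL} came within one logarithm of the optimal bound on $M_\epsilon$. Azimifard, Hughes, Israel and Mayeli \cite{AHIM} then proved
\[
M_\epsilon(T_{RF,S})\le C_{F,S}\,R^{d-1}\log(\epsilon^{-1})\Big(1+\log_+\frac{R}{\log(\epsilon^{-1})}\Big),\qquad \log(\epsilon^{-1})\le R .
\]
For sets of finite perimeter, the bound $|N_\epsilon(T)-\tr T|\le C_d\epsilon_0^{-1}\cP L$ is proved in \cite{HIM26}. For fixed $\epsilon$, these estimates all have at least the size of the second term in \eqref{eq:rem}. They cannot detect that term, or its vanishing at $\epsilon=1/2$. On the other hand, their stronger hypotheses allow \cite{HIM,KDL,AHIM} a logarithmic dependence on $\epsilon$, so those results remain better than ours for very small thresholds.

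A second line of work treats dilates of a fixed pair of sets. Widom's conjecture gives
\[
N_\epsilon(T_{RF,S})=\frac{R^d|F||S|}{(2\pi)^d}+\frac{\cI(F,S)}{(2\pi)^{d+1}}\ln\Big(\frac{1-\epsilon}{\epsilon}\Big)R^{d-1}\ln R+o(R^{d-1}\ln R),
\]
with $\cI$ as in \eqref{eq:I}. Sobolev \cite{Sob13,Sob15} proved it for smooth and piecewise smooth domains. Fournais, Dam Larsen, Seiringer and Solovej \cite{FDSS} extended it to sets of finite perimeter; see the statement in \cite{KDL}. In our notation their result gives $\Rem(RF,S,\epsilon)=o(R^{d-1}\ln R)$ for each fixed pair. Theorem \ref{thm1} saves a power of the logarithm, uniformly over all pairs. Theorem \ref{thm2} gives $O(R^{d-1})$ when only one of the sets is regular.

Several of our tools have classical models. The strong Szeg\H{o} formula for dilated domains and sufficiently smooth symbols goes back to Kac \cite{Kac} and Widom \cite{Widom60}. Proposition \ref{prop:identity} is a local substitute for the Wiener--Hopf factorization on a half-space. Lemma \ref{lem:tauber} is a contour argument in the spirit of Pleijel \cite{Pleijel}, and our measure of flatness is a form of De Giorgi's excess. Band-limited smoothing is used in \cite{AHIM}, as it is in Lemma \ref{lem:weighted}, to remove the interaction of separated sets. The iteration in Lemma \ref{lem:chains} resembles the constructions behind Ornstein's non-inequality \cite{Ornstein}.

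\subsection{Organization of the paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:geom} contains the geometry. Section \ref{sec:framework} develops the determinant formula and the passage from determinants to counting functions. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:general}, \ref{sec:regular} and \ref{sec:example}, which are independent of one another.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item The logarithm $\log$ has base $2$, and $\ln$ has base $e$. A number is \emph{dyadic} if it is an integer power of $2$. The closed $t$-neighborhood of a set $\Sigma$ is $[\Sigma]_t$.

\item We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\check f=\mathcal F^{-1}f$. A bounded function $a(\xi)$ is identified with its Fourier multiplier, whose kernel is $\check a(x-x')$. We abbreviate $P=P_F$ and $P^\perp=1-P$.

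\item For operators, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. For functions, $\|\cdot\|_p$ is the $L^p$ norm and $\Var(f)$ is the total mass of the gradient of $f$. Thus $\Per(F)=\Var(\chi_F)$.

\item The perimeter measure and the outer unit normal of $F$ are $\mu_F$ and $\nu_F$. We use the Gauss--Green formula $\int_F\nabla h=\int h\,\nu_F\,d\mu_F$ for bounded Lipschitz $h$, and the relative isoperimetric inequality $\min\{|Q\cap F|,|Q\setminus F|\}\le C_d\,\mu_F(Q)^{d/(d-1)}$ for open cubes $Q$; see \cite{AFP}.

\item We set $\delta_u(x)=\chi_F(x-u)-\chi_F(x)$. Then $\|\delta_u\|_1\le\min\{|u|\Per(F),2|F|\}$.

\item The eigenvalues of $T_{F,S}$ are unchanged if we translate either set, exchange the sets, or replace $(F,S)$ by $(\mathsf MF,\mathsf M^{-\top}S)$ with $\mathsf M$ invertible. The same is true of
\begin{equation}\label{eq:I}
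\cI(F,S):=\iint|\nu_F\cdot\nu_S|\,d\mu_F\,d\mu_S\le\cP ,
\end{equation}
because $\nu_F\,d\mu_F$ transforms by $|\det\mathsf M|\,\mathsf M^{-\top}$ and $\nu_S\,d\mu_S$ by $|\det \mathsf M|^{-1}\mathsf M$.

\item Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend on $d$. Any further dependence is declared where it begins.
\end{itemize}

\section{Dyadic approximation of the boundary normal}\label{sec:geom}

For dyadic $t$ and $z\in t\Z^d$, let $\psi_{t,z}(x)=\prod_{i=1}^d(1-|x_i-z_i|/t)_+$. For each $t$ these functions form a partition of unity. Put
\[
n_{t,z}=\int\psi_{t,z}\,\nu_F\,d\mu_F,\qquad p(t)=\frac1{\Per(F)}\sum_{z\in t\Z^d}|n_{t,z}|\in[0,1].
\]
For dyadic $t'\le t$, multilinear interpolation gives $\psi_{t,z}=\sum_{z'\in t'\Z^d}\psi_{t,z}(z')\psi_{t',z'}$. Hence $p$ is nonincreasing. The next result says that if $p$ hardly changes near the scale $r$, then the sign of $\delta_u$, for $|u|\le r$, is predicted by a slowly varying function.

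\begin{proposition}\label{prop:geom}
Let $r>0$ and $K\ge2$ be dyadic, and put $\ex(r)=p(r/K)-p(Kr)$. There is a finite set $\cZ\subset Kr\Z^d$ such that
\[
\omega(x,u)=\sum_{z\in\cZ}\psi_{Kr,z}(x)\sgn(u\cdot n_{Kr,z}),\qquad H(r)=\bigcup_{z\in\cZ}\operatorname{supp}\psi_{Kr,z}
\]
have the following properties for all $|u|\le r$:
\begin{enumerate}
\item $\#\cZ\lesssim K^{1/2}(Kr)^{1-d}\Per(F)$ and $|H(r)|\lesssim K^{3/2}\,r\Per(F)$.
\item $r^2\int|\nabla_x\omega(x,u)|^2dx\lesssim K^{-1/2}\,r\Per(F)$.
\item $\int\big(|\delta_u(x)|-\omega(x,u)\delta_u(x)\big)dx\lesssim\big(\ex(r)^{1/2}+K^{-1/(2d)}\big)\,r\Per(F)$.
\item $\int_{\R^d\setminus H(r)}|\delta_u|\lesssim\big(\ex(r)+K^{-1/(2d)}\big)\,r\Per(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $t=Kr$, $t'=r/K$ and $Q_z=z+(-t,t)^d$. Let $\cZ$ consist of those $z\in t\Z^d$ with $\mu_F(Q_z)\ge K^{-1/2}t^{d-1}$.

\smallskip\noindent\emph{Proof of 1 and 2:} The cubes $Q_z$ have bounded overlap, which gives 1. Property 2 follows because $|\nabla_x\omega|\lesssim t^{-1}\chi_{H(r)}$.

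\smallskip\noindent\emph{Two auxiliary bounds:} We have $n_{t,z}=\int(\chi_F-c)\nabla\psi_{t,z}$ for $c=0$ and for $c=1$. The relative isoperimetric inequality therefore gives $|n_{t,z}|\lesssim t^{-1}\mu_F(Q_z)^{d/(d-1)}$, and so
\begin{equation}\label{eq:light}
\sum_{z\notin\cZ}|n_{t,z}|\lesssim K^{-1/(2d)}\Per(F).
\end{equation}
For bounded Lipschitz $h$, the Gauss--Green formula gives
\begin{equation}\label{eq:GG}
\int h\,\delta_u=\int\widetilde h\;u\cdot\nu_F\,d\mu_F,\qquad \widetilde h(x):=\int_0^1h(x+\tau u)\,d\tau .
\end{equation}
We claim that if $0\le\psi\le1$ has Lipschitz constant $O(1/t)$, then
\begin{equation}\label{eq:fine}
\int\psi|\delta_u|\le\sum_{z'\in t'\Z^d}\psi(z')|u\cdot n_{t',z'}|+O\big(K^{-1/2}r\Per(F)\big).
\end{equation}
Let $h$ be a standard mollification of $\psi\sgn\delta_u$ at scale $K^{-1/2}r$. Since $\Var(\delta_u)\le2\Per(F)$, the left side equals $\int h\delta_u$ up to the stated error. The function $\widetilde h$ has Lipschitz constant $O(K^{1/2}/r)$, so it differs from $\sum_{z'}\widetilde h(z')\psi_{t',z'}$ by $O(K^{-1/2})$. Also $|\widetilde h|\le\psi+O(1/K)$. Now \eqref{eq:fine} follows from \eqref{eq:GG}.

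\smallskip\noindent\emph{Proof of 3:} Put $v_{z,z'}=\psi_{t,z}(z')n_{t',z'}$, so that $\sum_{z'}v_{z,z'}=n_{t,z}$. Choose unit vectors $e_z$ with $n_{t,z}=|n_{t,z}|e_z$. Then
\begin{equation}\label{eq:excess}
\sum_{z,z'}\big(|v_{z,z'}|-v_{z,z'}\cdot e_z\big)=\ex(r)\Per(F).
\end{equation}
Choose $\varsigma_z=\pm1$ with $\varsigma_z\,u\cdot e_z\ge0$. Every vector $v$ satisfies
\[
|u\cdot v|-\varsigma_z\,u\cdot v\le2r\big|v-|v|e_z\big|=2r\sqrt{2|v|\,(|v|-v\cdot e_z)} .
\]
Sum this over $v=v_{z,z'}$. By Cauchy--Schwarz and \eqref{eq:excess},
\[
\sum_{z'}|u\cdot n_{t',z'}|-\sum_z|u\cdot n_{t,z}|\lesssim \ex(r)^{1/2}\,r\Per(F).
\]
By \eqref{eq:GG}, $\int\omega\delta_u=\sum_{z\in\cZ}|u\cdot n_{t,z}|+O(K^{-1}r\Per(F))$. Combining these two facts with \eqref{eq:light}, and with \eqref{eq:fine} for $\psi=1$, proves 3.

\smallskip\noindent\emph{Proof of 4:} Apply \eqref{eq:fine} to $\psi=\sum_{z\notin\cZ}\psi_{t,z}$, which equals $1$ outside $H(r)$. By \eqref{eq:excess}, the sum in \eqref{eq:fine} is at most
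\[
r\sum_{z\notin\cZ}\sum_{z'}|v_{z,z'}|\le r\ex(r)\Per(F)+r\sum_{z\notin\cZ}|n_{t,z}|.
\]
It remains to use \eqref{eq:light}.
\end{proof}

We call a bounded set $F$ of finite positive perimeter \emph{regular} if there are $C_0,\alpha>0$ such that
\begin{equation}\label{eq:regular}
\big|[\partial F]_t\big|\le C_0t\quad\text{and}\quad 1-p(t)\le C_0t^\alpha\qquad\text{for all dyadic }t\le1 .
\end{equation}
A bounded $C^{1,\beta}$ domain is regular, since for small $t$ its normal varies by $O(t^\beta)$ on the support of each $\psi_{t,z}$. A polyhedron is regular, since its normal is constant on all but $O(t^{2-d})$ of these supports.

\begin{lemma}\label{lem:convex}
A convex set with $B(0,1)\subset F\subset B(0,d)$ satisfies \eqref{eq:regular} with $\alpha=1/2$ and $C_0=C_d$.
\end{lemma}

\begin{proof}
Up to a null set, $[\partial F]_t\subset(1+t)F\setminus(1-t)F$, which gives the first bound. Let $0<h<1$, let $\Pi$ be the nearest-point projection onto the closure of $(1-h)F$, and put
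\[
w(x)=\frac{x-\Pi x}{\max\{h,|x-\Pi x|\}}.
\]
Then $|w|\le1$ and $w$ is $h^{-1}$-Lipschitz. Moreover $w$ is the gradient of an increasing convex function of $\dist(\cdot,(1-h)F)$, so $\operatorname{div}w\ge0$. On the boundary of $F'=(1-h)F+B(0,h)\subset F$, the field $w$ is the outer unit normal. Hence
\[
\int w\cdot\nu_F\,d\mu_F\ge\int_{F'}\operatorname{div}w=\Per(F')\ge(1-h)^{d-1}\Per(F).
\]
It follows that $p(t)\Per(F)\ge\sum_zw(z)\cdot n_{t,z}\ge(1-O(h+t/h))\Per(F)$. Take $h=\sqrt t$.
\end{proof}

\section{Analytical framework: Wiener--Hopf determinants and counting functions}\label{sec:framework}

\subsection{Preliminaries on symbols and determinants}

If $f$ is bounded, integrable and of bounded variation, then $\|f(\cdot+h)-f\|_2^2\le2|h|\|f\|_\infty\Var(f)$. Averaging over $|h|\le1/r$ and using Plancherel's theorem, we get
\begin{equation}\label{eq:BV}
\int|\check f(u)|^2\min\{1,|u|/r\}^2du\lesssim\|f\|_\infty\Var(f)/r\qquad(r>0).
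\end{equation}

A \emph{symbol of size} $M_0\ge1$ is a complex function $\ell(\xi)$ with
\[
\|\ell\|_\infty\le M_0,\qquad\|\ell\|_1\le M_0|S|,\qquad\Var(\ell)\le M_0\Per(S),
\]
such that $\Im\ell$ takes all its values in $[0,\pi)$, or all its values in $[-1,1]$. Convolution with a probability density preserves these conditions. \emph{From now on, implicit constants may contain a factor $e^{AM_0}$ with $A$ absolute.} This is the only source of the factor $\epsilon_0^{-A}$ in our theorems.

Let $f$ be one of $\ell$, $e^{\ell}-1$, $e^{-\ell}-1$, and put $r_0=\Per(S)/|S|$ and $r_1=|F|/\Per(F)$. Then
\begin{equation}\label{eq:comm}
\|[P,f]\|_2^2=\int|\check f(u)|^2\,\|\delta_u\|_1\,du\lesssim\cP L .
\end{equation}
Indeed, the region $|u|\le r_0$ contributes $O(\cP)$ by Plancherel's theorem. By \eqref{eq:BV}, so does the region $|u|\ge r_1$, and so does each of the $O(L)$ dyadic shells in between. This is the computation of \cite{HIM26}.

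Define the bilinear form
\begin{equation}\label{eq:B}
\cB(f,g)=\tr(PfP^\perp gP)=\frac12\int\check f(u)\,\check g(-u)\,\|\delta_u\|_1\,du .
\end{equation}
It is symmetric, it is real on real functions, and $\cB(\chi_S,\chi_S)=\tr(T-T^2)\lesssim\cP L$.

Let $\cW(\ell)$ be the operator $Pe^\ell P$ on $L^2(F)$. Since $\|PfP\|_1\le(2\pi)^{-d}|F|\|f\|_1$, the operator $\cW(\ell)-1$ is of trace class. If $\ell$ is a symbol and $f\neq0$, then $\int e^\ell|\widehat f|^2$ does not lie on the ray $-i[0,\infty)$. So the spectrum of $\cW(\ell)$ avoids this ray, and in particular $\cW(\ell)$ is invertible. We put $\ln\det\cW=\tr\ln\cW$, using the branch with argument in $(-\pi/2,3\pi/2)$. Among operators whose spectrum avoids the ray, this function is holomorphic for the trace norm, with differential $\tr(\cW^{-1}d\cW)$. The error in the strong Szeg\H{o} formula is
\[
\cD(\ell):=\ln\det\cW(\ell)-\tr(P\ell P)-\tfrac12\cB(\ell,\ell).
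\]

\subsection{A scale-by-scale Szeg\H{o} formula}

Fix an even Schwartz probability density $\rho$ with $\widehat\rho$ supported in the open unit ball, and let $\rho_r(\xi)=r^d\rho(r\xi)$. For a symbol $\ell$ and $r>0$, set
\[
\ell_r=\ell*\rho_r,\qquad a=e^{\ell_r},\qquad b=r\,\partial_r\ell_r,\qquad G=\cW(\ell_r)^{-1}P,
\]
\[
Z=GaP^\perp,\qquad Z'=P^\perp aG,\qquad Y=Z-P\ell_rP^\perp,\qquad Y'=Z'-P^\perp\ell_rP .
\]
The last four operators are Hilbert--Schmidt. The function $\check b(u)=-\check\ell(u)\,(u/r)\cdot\nabla\widehat\rho(u/r)$ is supported in $|u|\le r$. By \eqref{eq:BV} and Plancherel's theorem,
\begin{equation}\label{eq:b}
\|\nabla\ell_r\|_\infty\lesssim r,\qquad\|b\|_2^2\lesssim\min\big\{|S|,\ r^{-1}\Per(S),\ r^{-2}\|\nabla\ell\|_2^2\big\}.
\end{equation}
The last entry is used only when $\ell$ is smooth.

Let $\bar r$ be the dyadic number in $[r,2r)$. Let $\omega$ be either zero or the function given by Proposition \ref{prop:geom} at scale $\bar r$, for some $K$. We measure its quality by
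\[
\vartheta=\sup_{|u|\le r}\int\big(|\delta_u|-\omega\delta_u\big)dx,\qquad\vartheta'=\sup_{|u|\le r}r^2\int|\nabla_x\omega|^2dx .
\]
Let $\Omega$ be the Hilbert--Schmidt operator with kernel $\Omega(x,x-u)=\frac12\check b(u)\,\omega(x,u)$, and put
\[
E_1=P^\perp(\tfrac12b-\Omega)P,\qquad E_2=P(\tfrac12b+\Omega)P^\perp,\qquad E_3=P^\perp(\Omega-a^{-1}\Omega a)P .
\]
If $F$ were a half-space and $\omega=\sgn(u\cdot\nu_F)$, all three operators would vanish.

\begin{proposition}\label{prop:identity}
For every symbol $\ell$ we have $\cD(\ell)=\int_0^\infty\cE(r)\,dr/r$, where for each $r$ and each choice of $\omega$,
\begin{equation}\label{eq:identity}
\cE(r)=\tr(YE_1)+\tr(Y'E_2)+\tr(ZE_3)+O\big((\cP\vartheta')^{1/2}\|b\|_2\big).
\end{equation}
The kernels of $E_1$ and $E_2$ at $(x,x-u)$ are bounded by $|\check b(u)|$, and
\begin{equation}\label{eq:E}
\|E_1\|_2+\|E_2\|_2\lesssim\vartheta^{1/2}\|b\|_2,\qquad\|E_3\|_2\lesssim(\vartheta')^{1/2}\|b\|_2 .
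\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|\cE(r)|\lesssim(1+\|G\|)\,(\cP L)^{1/2}(\vartheta+\vartheta')^{1/2}\|b\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
As $r\to\infty$, $\ell_r\to\ell$ boundedly and in $L^1$, so $\cD(\ell_r)\to\cD(\ell)$. As $r\to0$, $\|\ell_r\|_\infty\to0$, and Taylor expansion gives $\cD(\ell_r)=O(|F|\|\ell_r\|_2^2)\to0$. So the integral formula holds with $\cE(r)=r\partial_r\cD(\ell_r)$.

Since $Ga=P+Z$ and $aG=P+Z'$,
\[
r\partial_r\ln\det\cW(\ell_r)=\tr(GabP)=\tr(PbP)+\tr(ZbP)=\tr(PbP)+\tr(PbZ').
\]
Averaging the last two expressions, we find
\[
\cE(r)=\tfrac12\tr(YP^\perp bP)+\tfrac12\tr(Y'PbP^\perp)=\tr(YE_1)+\tr(Y'E_2)+\tr\big((Y-Y')\Omega\big).
\]
The relation $P+Z'=a(P+Z)a^{-1}$ gives
\[
Y-Y'=(Z-aZa^{-1})+X,\qquad X:=P-aPa^{-1}-[P,\ell_r].
\]
As $Z=PZP^\perp$, we have $\tr((Z-aZa^{-1})\Omega)=\tr(ZE_3)$. To prove \eqref{eq:identity}, it remains to bound $\tr(X\Omega)$.

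Let $\widetilde\Omega(\xi,\eta)$ be the kernel of $\Omega$ in the frequency variables. The commutator $[\nabla,\Omega]$ has kernel $\frac12\check b(u)\nabla_x\omega(x,u)$, so
\begin{equation}\label{eq:Omega}
\iint r^2|\xi-\eta|^2|\widetilde\Omega(\xi,\eta)|^2\,d\xi\,d\eta\lesssim\vartheta'\|b\|_2^2 .
\end{equation}
With $\Delta=\ell_r(\xi)-\ell_r(\eta)$, the frequency kernel of $X$ is $(2\pi)^{-d}\widehat{\chi_F}(\xi-\eta)(1+\Delta-e^\Delta)$. For fixed $\zeta=\xi-\eta$ we have $|\Delta|\lesssim\min\{1,r|\zeta|\}$ and $\int|\Delta|\,d\eta\lesssim|\zeta|\Per(S)$. Hence, by \eqref{eq:BV} applied to $\chi_F$,
\[
\iint\frac{|\widehat{\chi_F}(\xi-\eta)|^2|\Delta|^4}{r^2|\xi-\eta|^2}\,d\xi\,d\eta\lesssim\frac{\Per(S)}r\int|\widehat{\chi_F}(\zeta)|^2\min\{1,r|\zeta|\}^2d\zeta\lesssim\cP .
\]
Since $|1+\Delta-e^\Delta|\lesssim|\Delta|^2$, Cauchy--Schwarz and \eqref{eq:Omega} now give \eqref{eq:identity}.

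The operator $\Omega-a^{-1}\Omega a$ has frequency kernel $(1-e^{-\Delta})\widetilde\Omega$, so \eqref{eq:Omega} also gives the bound on $E_3$. The kernels of $E_1$ and $E_2$ are the restrictions of $\frac12\check b(u)(1-\omega\delta_u)$ to $\{\delta_u=1\}$ and to $\{\delta_u=-1\}$, respectively. Since $0\le1-\omega\delta_u\le2$, the claims about $E_1$ and $E_2$ follow. Finally, \eqref{eq:crude} follows from \eqref{eq:comm}, \eqref{eq:identity} and \eqref{eq:E}.
\end{proof}

\subsection{From determinants to counting functions}

Put $s=\ln((1-\epsilon)/\epsilon)$. Let $\sigma$ be either $0$ or the convolution of $\chi_S$ with an everywhere positive probability density. In both cases $0\le\sigma<1$. Define
\begin{equation}\label{eq:lz}
\ell^z=(s+i\pi)\chi_S+z(\sigma-\chi_S).
\end{equation}
If $|z|\le1$ and $y=\Im z>0$, then $\Im\ell^z=(\pi-y)\chi_S+y\sigma\in[0,\pi)$. Thus $\ell^z$ is a symbol of size $M_0=|s|+6$. Note that $e^{|s|}\le\epsilon_0^{-1}$.

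\begin{lemma}\label{lem:tauber}
Suppose that $|\cD(\ell^z)|\le\Lambda/\Im z$ whenever $|z|\le1$ and $\Im z>0$. Then for $0<h\le1$,
\[
|\Rem(F,S,\epsilon)|\le3\Lambda/h+h\,|\cB(\chi_S,\chi_S-\sigma)| .
\]
\end{lemma}

\begin{proof}
For real $x$, the function $e^{\ell^x}$ equals $-e^{s-x(1-\sigma)}$ on $S$ and $e^{x\sigma}$ off $S$. It is real and nondecreasing in $x$. So the number $n(x)$ of negative eigenvalues of $\cW(\ell^x)$ is nonincreasing. Since $e^{\ell^0}=1-\chi_S/\epsilon$, and $PB_SP$ has the same nonzero eigenvalues as $T$, we have $n(0)=N_\epsilon(T)$.

The entire function $\det\cW(\ell^z)$ has finitely many zeros in $[-1,1]$. Thus $\cD(\ell^z)$ is holomorphic in the upper half-disc and continuous up to $[-1,1]$, except for finitely many logarithmic singularities. At all other points of $[-1,1]$,
\[
\pi^{-1}\Im\cD(\ell^x)=n(x)-\tr T-s\tr(T-T^2)+x\,\cB(\chi_S,\chi_S-\sigma).
\]
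On the upper semicircle with diameter $[0,h]$ we have $|z(h-z)|=h\Im z$. Cauchy's theorem therefore gives
\[
\Big|\frac6{h^3}\int_0^hx(h-x)\,\cD(\ell^x)\,dx\Big|\le\frac6{h^3}\cdot\frac{\pi h}2\cdot h\Lambda=\frac{3\pi\Lambda}h .
\]
The left side is the modulus of an average over $[0,h]$, where $n(x)\le n(0)$. This proves the lower bound for $\Rem$. The same argument on $[-h,0]$ proves the upper bound.
\end{proof}

\section{Two sets of finite perimeter}\label{sec:general}

In this section we prove Theorem \ref{thm1}. Take $\sigma=0$ in \eqref{eq:lz}, and let $\ell=\ell^z$ with $|z|\le1$ and $y=\Im z>0$. Then $0\le\Im\ell_r\le\pi-y$, so $\Re(e^{-i(\pi-y)/2}a)\gtrsim y$. Hence $\|G\|\lesssim1/y$ for every $r$.

For $r\notin[r_0/L,\,r_1L]$ we take $\omega=0$. By \eqref{eq:b} and \eqref{eq:crude},
\[
|\cE(r)|\lesssim y^{-1}\cP L^{1/2}\min\{r/r_0,\ r_1/r\}^{1/2}.
\]
These scales contribute $O(\cP/y)$ to $\cD(\ell)$.

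For the other scales we use Proposition \ref{prop:geom}, with $K$ the dyadic number in $[L^{4d},2L^{4d})$. Since $p$ is monotone with values in $[0,1]$,
\begin{equation}\label{eq:sumex}
\sum_{r'\text{ dyadic}}\ex(r')\le2\log K\lesssim\log L .
\end{equation}
Here the factor $L^{1/2}$ in \eqref{eq:crude} is too large. It comes from a thin set, which we now remove.

\begin{lemma}\label{lem:thin}
Let $H_*$ be the union of the sets $H(r')$ over dyadic $r'\le K^{-2}r$. Then $|H_*|\lesssim K^{-1/2}r\Per(F)$. For $f=\ell_r$ and for $f=a-1$,
\[
\|(1-P_{H_*})[P,f]\|_2^2+\|[P,f](1-P_{H_*})\|_2^2\lesssim\cP\log L .
\]
\end{lemma}

\begin{proof}
The volume bound follows from property 1 of Proposition \ref{prop:geom}. The first squared norm equals
\[
\int|\check f(u)|^2\int_{\R^d\setminus H_*}|\delta_u(x)|\,dx\,du .
\]
As in \eqref{eq:comm}, the regions $|u|\le r_0$ and $|u|\ge r_1$ contribute $O(\cP)$. So does the region $|u|\ge r$, because
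\[
\int_{|u|\ge r}|\check f(u)|^2|u|\,du\lesssim r^{-1}\|\nabla f\|_\infty\|\nabla f\|_1\lesssim\Per(S).
\]
What is left is covered by $O(L)$ shells $r'/2<|u|\le r'$ with dyadic $r'<2r$. The $O(\log K)$ shells with $r'>K^{-2}r$ contribute $O(\cP)$ each. By property 4 and \eqref{eq:BV}, each of the others contributes $O(\cP(\ex(r')+L^{-2}))$. Now apply \eqref{eq:sumex}. For the second norm, take adjoints and replace $f$ by $\bar f$.
\end{proof}

By \eqref{eq:b}, \eqref{eq:E} and Proposition \ref{prop:geom},
\[
\|E_1\|_2+\|E_2\|_2\lesssim\cP^{1/2}\big(\ex(\bar r)^{1/4}+L^{-1}\big),\qquad \|E_3\|_2\lesssim(\vartheta')^{1/2}\|b\|_2\lesssim\cP^{1/2}L^{-2}.
\]
The pointwise kernel bounds give $\|P_{H_*}E_1\|_2+\|E_2P_{H_*}\|_2\lesssim|H_*|^{1/2}\|b\|_2\lesssim\cP^{1/2}L^{-2}$. Let $f$ be as in Lemma \ref{lem:thin}. Inserting $1=(1-P_{H_*})+P_{H_*}$ next to $P^\perp$, and using that lemma and \eqref{eq:comm}, we obtain
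\[
\|PfP^\perp E_1\|_1+\|E_2P^\perp fP\|_1\lesssim\cP(\log L)^{1/2}\big(\ex(\bar r)^{1/4}+L^{-1}\big).
\]
Together with $\|G\|\lesssim 1/y$, this controls the first two terms of \eqref{eq:identity}. The last two are $O(y^{-1}\cP L^{-3/2})$ by \eqref{eq:comm}. Therefore
\[
|\cE(r)|\lesssim y^{-1}\cP(\log L)^{1/2}\big(\ex(\bar r)^{1/4}+L^{-1}\big).
\]
The interval $[r_0/L,r_1L]$ meets $O(L)$ dyadic scales. By H\"older's inequality and \eqref{eq:sumex}, the sum of $\ex(\bar r)^{1/4}$ over them is $O(L^{3/4}(\log L)^{1/4})$. We conclude that
\[
|\cD(\ell^z)|\lesssim y^{-1}\cP\,(L\log L)^{3/4}.
\]
Lemma \ref{lem:tauber} now gives $|\Rem|\lesssim\cP\big(h^{-1}(L\log L)^{3/4}+hL\big)$. The choice $h=\min\{1,L^{-1/8}(\log L)^{3/8}\}$ yields \eqref{eq:main1}, and Theorem \ref{thm1} is proved.

\section{One regular set}\label{sec:regular}

We turn to Theorem \ref{thm2}. Let $F$ satisfy \eqref{eq:regular}. In this section, implicit constants may also depend on $C_0$, $\alpha$, and upper bounds for $|F|$ and $\Per(F)$. They do not depend on $S$.

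With $\sigma=0$, the last term in Lemma \ref{lem:tauber} has size $h\cP L$. We avoid this loss by choosing $\sigma$ close to $\chi_S$. Put
\[
c=\min\Big\{\frac\alpha4,\frac1{4d}\Big\},\qquad\theta=\frac c{32(c+2d)} .
\]
Let $m$ be the probability density proportional to $(1+|\xi|)^{-d-\theta}$, and take $\sigma=\chi_S*m$. Then $0\le1-\widehat m(u)\lesssim\min\{1,|u|\}^\theta$. By \eqref{eq:B}, and \eqref{eq:BV} on dyadic shells,
\begin{equation}\label{eq:cost}
|\cB(\chi_S,\chi_S-\sigma)|\lesssim\int|\check\chi_S(u)|^2\min\{1,|u|\}^{1+\theta}du\lesssim\Per(S).
\end{equation}

Let $\ell=\ell^z$ with $|z|\le1$ and $y=\Im z>0$. We no longer have a useful bound on $\|G\|$. Its replacement uses the weight
\[
\phi(x)=\mathsf d(x)^\theta,\qquad\mathsf d(x)=\min\{1,\dist(x,\partial F)\}.
\]
By \eqref{eq:regular}, $\int_U\mathsf d^{-1/2}\lesssim1$ for every set $U$ with $|U|\le2|F|$.

\begin{lemma}\label{lem:weighted}
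For every $r>0$ and each $X\in\{Z,Y,Y'\}$, we have $\|\phi^2X\phi^2\|_2\lesssim y^{-1}\Per(S)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\gamma=\Im a$ and $q=\frac12(\chi_S+\sigma)*\rho_r$. From \eqref{eq:lz} we read off
\[
|a-1|\lesssim q,\qquad|a+e^s|\lesssim1-q,\qquad\Im\ell_r\ge yq,\qquad\pi-\Im\ell_r\ge y(1-q).
\]
In particular, $\gamma\gtrsim y\min\{q,1-q\}$. We have $m*m\lesssim m$, and $\rho_t\lesssim t^{-\theta}m$ for $0<t\le1$. Hence $q*\rho_t\lesssim t^{-\theta}q$. Replacing $S$ by its complement gives $(1-q)*\rho_t\lesssim t^{-\theta}(1-q)$ in the same way. Consequently,
\begin{equation}\label{eq:pointwise}
|a-a*\rho_t|^2\lesssim|a-a*\rho_t|\lesssim t^{-\theta}\min\{q,1-q\}\lesssim t^{-\theta}\gamma/y .
\end{equation}

The kernel of $a*\rho_t$ is supported in $|u|<t$. So if $f\in L^2(F)$, then $af=(a-a*\rho_t)f$ at points outside $F$ whose distance to $\partial F$ is at least $t$. Apply \eqref{eq:pointwise}, multiply by $t^{2\theta}$, and sum over dyadic $t\le1$. The same argument applies to $\bar a$, and we get
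\begin{equation}\label{eq:leak}
\|\phi P^\perp af\|_2+\|\phi P^\perp\bar af\|_2\lesssim y^{-1/2}\|\gamma^{1/2}f\|_2\qquad(f\in L^2(F)).
\end{equation}
Now let $h\in L^2(\R^d)$ and $f=Z\phi h$. Then $Paf=PaP^\perp\phi h$, so
\[
\|\gamma^{1/2}f\|_2^2=\Im\langle af,f\rangle\le|\langle h,\phi P^\perp\bar af\rangle|\lesssim y^{-1/2}\|h\|_2\|\gamma^{1/2}f\|_2 .
\]
A second use of \eqref{eq:leak} gives
\begin{equation}\label{eq:op}
\|\phi P^\perp aZ\phi\|\lesssim1/y .
\end{equation}

If $\delta_u(x)\neq0$, then $x$ and $x-u$ both lie in $[\partial F]_{|u|}$. Thus \eqref{eq:regular} gives
\[
\int|\delta_u(x)|\,\phi(x)^4\phi(x-u)^{-2}dx\lesssim\min\{1,|u|\}^{1+2\theta}.
\]
As in \eqref{eq:cost}, it follows that
\begin{equation}\label{eq:wcomm}
\|\phi^2[P,g]\phi^{-1}\|_2^2+\|\phi^{-1}[P,g]\phi^2\|_2^2\lesssim\Per(S)\qquad\text{for }g\in\{\ell_r,a,a^{-1}\}.
\end{equation}
Finally, since $PaZ=PaP^\perp$,
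\[
Z=Pa^{-1}(aZ)=Pa^{-1}\cdot PaP^\perp+Pa^{-1}P^\perp\cdot P^\perp aZ .
\]
Hence
\[
\|\phi^2Z\phi^2\|_2\lesssim\|[P,a]\phi^2\|_2+\|\phi^2[P,a^{-1}]\phi^{-1}\|_2\,\|\phi P^\perp aZ\phi\|\lesssim y^{-1}\Per(S)^{1/2}
\]
by \eqref{eq:op} and \eqref{eq:wcomm}. Exchanging $a$ and $\bar a$ gives the same bound for $(Z')^*=G^*\bar aP^\perp$. The bounds for $Y$ and $Y'$ then follow from \eqref{eq:wcomm}.
\end{proof}

\begin{lemma}\label{lem:dual}
For each $r>0$ one can choose $\omega$ so that
\[
\vartheta'\|b\|_2^2+\sum_{j=1}^3\|\phi^{-2}E_j\phi^{-2}\|_2^2\lesssim\Per(S)\min\{r^{c/2},r^{-1}\}.
\]
\end{lemma}

\begin{proof}
Suppose a kernel $E(x,x')$ is supported in $F\times\R^d$ or in $\R^d\times F$, and that $|E(x,x')|\le k(x-x')$. Applying Cauchy--Schwarz for each fixed value of $x-x'$, we get
\begin{equation}\label{eq:dom}
\iint|E(x,x')|^2\big(\mathsf d(x)\mathsf d(x')\big)^{-1/4}dx\,dx'\lesssim\|k\|_2^2 .
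\end{equation}
For $r>1/4$ take $\omega=0$. Then $\vartheta'=0$ and $E_3=0$, and \eqref{eq:dom} with $k=|\check b|$ gives the result.

For $r\le1/4$ use Proposition \ref{prop:geom}, with $K$ the largest dyadic number not exceeding $\bar r^{-1/2}$. By \eqref{eq:regular}, $\ex(\bar r)\le1-p(K\bar r)\lesssim r^{\alpha/2}$. Hence $\vartheta+\vartheta'\lesssim r^{1+c}$, and
\begin{equation}\label{eq:unweighted}
\vartheta'\|b\|_2^2+\|E_j\|_2^2\lesssim r^c\Per(S)\qquad(j=1,2,3).
\end{equation}

We also need a majorant for the kernel of $E_3$. Write $\Omega=\sum_{z\in\cZ}\psi_z\,b_z$, where $\psi_z=\psi_{K\bar r,z}$ acts by multiplication and $b_z$ is the multiplier with $\check b_z(u)=\frac12\check b(u)\sgn(u\cdot n_{K\bar r,z})$. Fourier inversion of $\psi_z$ gives
\[
a^{-1}\psi_zb_za=(2\pi)^{-d}\int\widehat{\psi_z}(\eta)\,e^{i\eta\cdot x}\,\big[a(\cdot+\eta)^{-1}b_za\big]\,d\eta .
\]
The multiplier in brackets has $L^2$ norm $O(\|b\|_2)$, and $\|\widehat{\psi_z}\|_1\lesssim1$. By Minkowski's inequality, this operator has a convolution majorant of $L^2$ norm $O(\|b\|_2)$. Since $\#\cZ\lesssim r^{1-d}$, each $E_j$ satisfies \eqref{eq:dom} with $\|k\|_2^2\lesssim r^{-2d}\Per(S)$. H\"older's inequality between this bound and \eqref{eq:unweighted} gives
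\[
\|\phi^{-2}E_j\phi^{-2}\|_2^2\lesssim r^{c(1-16\theta)-32d\theta}\Per(S)=r^{c/2}\Per(S).\qedhere
\]
\end{proof}

Inserting Lemmas \ref{lem:weighted} and \ref{lem:dual} in \eqref{eq:identity}, we obtain
\[
|\cE(r)|\lesssim y^{-1}\Per(S)\min\{r^{c/4},r^{-1/2}\}.
\]
Thus $|\cD(\ell^z)|\lesssim\Per(S)/y$. Lemma \ref{lem:tauber} with $h=1$, together with \eqref{eq:cost}, gives $|\Rem(F,S,\epsilon)|\lesssim\Per(S)$. A dilation of $F$ can be transferred to $S$ without changing $\Rem$ or $\cP$, so this proves Theorem \ref{thm2}(b).

For part (a), we may assume that $F$ is the convex set. By John's theorem there is an invertible $\mathsf M$ such that a translate $F'$ of $\mathsf M\overline F$ lies between $B(0,1)$ and $B(0,d)$. Put $S'=\mathsf M^{-\top}S$. By Lemma \ref{lem:convex} and the estimate just proved,
\[
|\Rem(F,S,\epsilon)|=|\Rem(F',S',\epsilon)|\le C_d\,\epsilon_0^{-A}\Per(S').
\]
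For a unit vector $e$, the integral $\int|\nu_{F'}\cdot e|\,d\mu_{F'}$ is twice the area of the projection of $F'$ onto $e^\perp$. It is therefore at least a positive dimensional constant. Hence $\Per(S')\le C_d\,\cI(F',S')=C_d\,\cI(F,S)\le C_d\,\cP$, and Theorem \ref{thm2} is proved.

\section{Proof of Theorem \ref{thm3}}\label{sec:example}

\subsection{Reduction to a polynomial trace}

Let $\mathcal G$ be the space of real polynomials $g$ with $g(0)=g(1)=0$ and $\int_0^1\frac{g(t)}{t(1-t)}\,dt=0$. For $g\in\mathcal G$, integration by parts gives
\begin{equation}\label{eq:trg}
\tr g(T)=\int_0^1g'(\epsilon)N_\epsilon(T)\,d\epsilon=\int_0^1g'(\epsilon)\Rem(F,S,\epsilon)\,d\epsilon .
\end{equation}
Define $g_k$ by $\ln(1+(e^\zeta-1)t)=\sum_{k\ge1}g_k(t)\zeta^k/k!$. Then $g_1=t$ and $g_{k+1}=t(1-t)g_k'$. It follows that $g_k$ has degree $k$ and lies in $\mathcal G$ for $k\ge3$. Counting dimensions shows that $(g_k)_{k\ge3}$ is a basis of $\mathcal G$.

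We use the following theorem of Basor and Widom \cite{BW}; see also \cite{KKMST}. Let $I,J\subset\R$ be intervals, and let $G_{\rm B}$ be the Barnes function. As $c=|I||J|\to\infty$,
\begin{equation}\label{eq:BW}
\det\big(1+(e^\zeta-1)T_{I,J}\big)=e^{\zeta c/(2\pi)}\,c^{\zeta^2/(2\pi^2)}\Big[G_{\rm B}\Big(1+\frac{i\zeta}{2\pi}\Big)G_{\rm B}\Big(1-\frac{i\zeta}{2\pi}\Big)\Big]^2(1+o(1)),
\end{equation}
uniformly for $\zeta$ in a complex neighborhood of $0$. Comparing Taylor coefficients of the logarithms, we see that $\tr T_{I,J}^k=c/(2\pi)+O_k(\log c)$, and that $\tr g(T_{I,J})$ has a limit $\mathfrak b(g)$ for every $g\in\mathcal G$.

\begin{lemma}\label{lem:g}
For every $n$ there is $g\in\mathcal G$, divisible by $t^n(1-t)^n$, with $\mathfrak b(g)\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\mathfrak b$ is a finite linear combination of derivatives at $0$ and $1$. The $j$th derivatives of $t\mapsto\ln(1+(e^\zeta-1)t)$ at these points are multiples of $(e^{\pm\zeta}-1)^j$. So $\sum_{k\ge3}\mathfrak b(g_k)\zeta^k/k!$ would be entire. By \eqref{eq:BW}, the product of Barnes functions would then have no zeros. But $G_{\rm B}(0)=0$.
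\end{proof}

Given $A$, fix such a polynomial $g=\sum_{k\ge3}c_kg_k$ with $n\ge A+1$. Constants may now depend on $g$. If the conclusion of Theorem \ref{thm3} failed, \eqref{eq:trg} would give $|\tr g(T)|\lesssim\cP$ for all polyhedra. So it is enough to show that $\tr g(T)/\cP$ is unbounded.

We may assume $d=2$. Indeed, take the product of two planar polygons with $[0,R]^{d-2}$ each, and let $R\to\infty$. The traces $\tr T^k$ are multiplicative under products, so the ratio tends to $(2\pi)^{2-d}$ times its planar value.

\subsection{Two chains of slope distributions}

For compactly supported probability measures on $\R$, write $\alpha\prec\alpha'$ if $\int\varphi\,d\alpha\le\int\varphi\,d\alpha'$ for all convex $\varphi$. It suffices to test the functions $\varphi=|\cdot-t|$, $t\in\R$. Put $\Gamma(\alpha,\beta)=\iint|t-t'|\,d\alpha(t)\,d\beta(t')$.

\begin{lemma}\label{lem:chains}
For every $\Lambda$ there are $n$ and finitely supported probability measures $\alpha_0\prec\dots\prec\alpha_n$ and $\beta_0\prec\dots\prec\beta_n$ on $[-1,2]$ such that
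\begin{equation}\label{eq:stair}
\sum_{i=1}^n\big[\Gamma(\alpha_i,\beta_{n-i})-\Gamma(\alpha_{i-1},\beta_{n-i})\big]>\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Consider pairs of smooth functions $U,V$ of $(\tau,t)\in[0,1]^2$ which equal $\tau+t^2/2$ and $-\tau+t^2/2$, respectively, near the boundary, and for which
\[
x_1=U_\tau,\qquad y_1=U_{tt},\qquad x_2=-V_\tau,\qquad y_2=V_{tt}
\]
are everywhere positive. Put $J=x_1y_2$ and $J'=x_2y_1$. Integration by parts gives $\iint J=\iint J'$. We claim that $\iint J$ can be made arbitrarily large.

Given such a pair, divide the square into small cells. On each cell freeze $x_1,y_1,x_2,y_2$ at the center, and define $\kappa\in(0,\pi/2)$ by $\tan^2\kappa=J'/J$. For large $k$ put $\Theta=kt+k^2\tau\sqrt{x_1x_2/(y_1y_2)}$. Add to $U$ and $V$, respectively, the functions
\[
-\frac{y_1\cos\kappa}{2k^2}\cos\Theta\qquad\text{and}\qquad-\frac{y_2\sin\kappa}{2k^2}\sin\Theta ,
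\]
multiplied by a smooth cutoff with values in $[0,1]$ which is supported in the cell and equals $1$ on most of it. Where the cutoff equals $1$, the effect is to multiply
\[
x_1\text{ and }y_2\text{ by }1+\tfrac12\sin\kappa\sin\Theta,\qquad x_2\text{ and }y_1\text{ by }1+\tfrac12\cos\kappa\cos\Theta,
\]
up to the error from freezing. For small cells and large $k$, the four derivatives remain positive and uniformly bounded everywhere.

The product of the two factors has mean $1$ in $\Theta$. The square of the first has mean $1+\frac18\sin^2\kappa$. So, up to errors that can be made arbitrarily small, $\iint\sqrt{JJ'}$ is unchanged and $\iint J$ increases by
\[
\frac18\iint\frac{JJ'}{J+J'}\ge\frac{\big(\iint\sqrt{JJ'}\big)^2}{16\iint J}.
\]
Start from $J=J'=1$ and iterate, choosing the errors so small that $\iint\sqrt{JJ'}\ge1/2$ throughout. Each step can then be made to increase $\iint J$ by at least $1/(100\iint J)$. This proves the claim.

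Next, writing $\langle x\rangle$ for the unit mass at $x$, define the probability measures
\[
\alpha^\tau=\tfrac13\Big(U_{tt}(\tau,t)\chi_{[0,1]}(t)\,dt+(1-\tau)\big(\langle0\rangle+\langle1\rangle\big)+\tau\big(\langle-1\rangle+\langle2\rangle\big)\Big),\qquad0\le\tau\le1 .
\]
The derivative $\partial_\tau\int|t-t'|\,d\alpha^\tau(t')$ equals $\frac23U_\tau(\tau,t)$ for $t\in[0,1]$, and it is nonnegative for all other $t$. So $\alpha^\tau$ increases for $\prec$. Define $\beta^\tau$ in the same way from $V_{tt}(1-\tau,t)$; it also increases. For $\alpha_i=\alpha^{i/n}$ and $\beta_i=\beta^{i/n}$, the sum in \eqref{eq:stair} has lower limit at least $\frac29\iint J$ as $n\to\infty$. Choose $U$, $V$ and $n$ so that it exceeds $\Lambda$.

Finally, take a fine grid in $[-1,2]$, and split the mass at each point between the two neighboring grid points, preserving its barycenter. This operation preserves $\prec$, because the piecewise linear interpolant of a convex function is convex. It changes the sum by an arbitrarily small amount.
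\end{proof}

\subsection{Polygons with long edges}

By a \emph{word} we mean a product of a bounded number $k$ of factors. Each factor is either multiplication by a function $f(x)$ with $0\le f\le1$ and $\Var(f)\lesssim\Per(F)$, or a multiplier $\sigma(\xi)$ with $0\le\sigma\le1$ and $\Var(\sigma)\lesssim\Per(S)$. All these functions will have compact support.

\begin{lemma}\label{lem:words}
Let $X$ be a word, let $t,t'>0$, and let $0<\eta\le1/2$. Suppose that $|[\partial F]_h|\lesssim h\Per(F)$ for $h\le2\eta^{-k}t$, and that $|[\partial S]_h|\lesssim h\Per(S)$ for $h\le2\eta^{-k}t'$. Form $\widetilde X$ by convolving the $j$th spatial factor from the right with $\rho_{\eta^{-j}t'}$, and the $j$th multiplier from the left with $\rho_{\eta^{-j}t}$. Then
\[
\|P_{[\partial F]_t}(X-\widetilde X)B_{[\partial S]_{t'}}\|_2^2\lesssim\eta\,\cP,\qquad\|P_{[\partial F]_t}\widetilde XB_{[\partial S]_{t'}}\|_2^2\lesssim\eta^{-k}tt'\,\cP .
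\]
\end{lemma}

\begin{proof}
We use three facts. First, $\|f-f*\rho_h\|_2^2\lesssim\Per(F)/h$. Second, multiplication by $f*\rho_h$ enlarges frequency supports by at most $h$. Third, $\|vB_U\|_2^2=(2\pi)^{-2}\|v\|_2^2|U|$ for a function $v(x)$ and a set $U$.

Replace the spatial factors one at a time, from the right. At the $j$th step, the operator to the right of the factor has its range band-limited to $[\partial S]_h$ with $h=2\eta^{1-j}t'$. So the squared error is $O(\eta\cP)$. Then replace the multipliers from the left in the same way, with space and frequency exchanged. The second estimate holds because the range of $\widetilde XB_{[\partial S]_{t'}}$ is band-limited to $[\partial S]_h$ with $h=2\eta^{-k}t'$.
\end{proof}

Fix a constant $C_1$ and a finite set of directions. Call a polygon \emph{$K$-large} if the following hold:
\begin{itemize}
\item its edges have length at least $K$, their normals belong to the fixed set, and opposite normals carry the same total length;
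\item if $h\le K$, and $x$ lies on an edge at distance at least $C_1h$ from its ends, then the polygon meets $B(x,h)$ in a half-disc.
\end{itemize}
Such a polygon has at most $\Per(F)/K$ edges. Allowing constants to depend on the fixed data, we deduce that
\begin{equation}\label{eq:large}
|[\partial F]_h|\lesssim h\Per(F),\qquad1-p(h)\lesssim h/K\qquad\text{for dyadic }h\le K.
\end{equation}

\begin{proposition}\label{prop:poly}
Let $F$ and $S$ be $K$-large polygons with $\cP\le K^{C_1}$. Then, as $K\to\infty$,
\[
\tr g(T_{F,S})=\frac{\mathfrak b(g)}{8\pi}\,\cI(F,S)+o(\cP).
\]
\end{proposition}

\begin{proof}
For compactly supported functions $f(x)$ and $\sigma(\xi)$ with values in $[0,1]$, the operator $f\sigma$ is of trace class. Define
\[
\Phi(f,\sigma)=\sum_{k\ge3}c_k\,\partial_\zeta^k\Big|_{\zeta=0}\ln\det\Big(1+\frac{(e^{\zeta f}-1)(e^{\zeta\sigma}-1)}{e^\zeta-1}\Big).
\]
This number is real. It is a fixed real linear combination of finitely many traces $\tr(f^{p_1}\sigma^{q_1}\cdots f^{p_j}\sigma^{q_j})$ with positive exponents. Also $\Phi(\chi_F,\chi_S)=\tr g(T)$.

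Fix $t\ge1$. From now on, $f$ and $\sigma$ are standard mollifications of $\chi_F$ and $\chi_S$ at scale $t$. They differ from the indicators only on $[\partial F]_t$ and $[\partial S]_t$.

\smallskip\noindent\emph{Step 1: $\Phi(\chi_F,\sigma)$ and $\Phi(f,\chi_S)$ are $o(\cP)$.} Since only derivatives of order at least three occur, $\Phi(\chi_F,\sigma)=\sum c_k\partial_\zeta^k|_{0}\cD(\zeta\sigma)$. For $|\zeta|\le1$, the function $\ell=\zeta\sigma$ is a symbol, and $\|G\|\lesssim1$. By \eqref{eq:b}, $\|b\|_2^2\lesssim\Per(S)\min\{r^{-1},r^{-2}\}$.

For $r\le K/16$, apply Proposition \ref{prop:geom} with its parameter comparable to $(K/r)^{1/2}$, and use \eqref{eq:large}. For larger $r$, take $\omega=0$. In both cases $\vartheta+\vartheta'\lesssim(r/K)^{1/8}r\Per(F)$. Since $L\lesssim\log K$, \eqref{eq:crude} gives
\[
|\cD(\zeta\sigma)|\lesssim\cP L^{1/2}\int_0^\infty(r/K)^{1/16}\min\{1,r^{-1/2}\}\frac{dr}r=o(\cP).
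\]
Cauchy's estimates give the first assertion. The second follows by exchanging space and frequency.

\smallskip\noindent\emph{Step 2: the term $\Phi(f,\sigma)$.} We have $\|[f,\sigma]\|_2^2\lesssim\|\nabla f\|_2^2\|\nabla\sigma\|_2^2\lesssim\cP/t^2$. Exchanging adjacent factors $f$ and $\sigma$ in a trace changes it by $\pm\tr([f,\sigma]X)$, with $X$ a product of copies of $f$ and $\sigma$. Moreover,
\[
2\,|\Re\tr([f,\sigma]X)|=|\tr([f,\sigma](X-X^*))|\lesssim\|[f,\sigma]\|_2^2 .
\]
Reordering all the factors and taking real parts, we get
\[
\Phi(f,\sigma)=(2\pi)^{-2}\iint\varphi(f(x),\sigma(\xi))\,dx\,d\xi+O(\cP/t^2),
\]
where $\varphi$ is the polynomial obtained by inserting scalars in the definition of $\Phi$. If either argument is $0$ or $1$, the scalar logarithm is linear in $\zeta$, so $\varphi$ vanishes. Hence the integrand is supported in $[\partial F]_t\times[\partial S]_t$.

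\smallskip\noindent\emph{Step 3: locality.} Consider the mixed difference
\[
\Phi(\chi_F,\chi_S)-\Phi(\chi_F,\sigma)-\Phi(f,\chi_S)+\Phi(f,\sigma).
\]
Telescope first in the spatial factors and then in the multipliers. This expresses it as a fixed linear combination of terms $\tr(uX_1vX_2^*)$. Here $X_1,X_2$ are words, $u=\chi_F-f^j$ is supported in $[\partial F]_t$, and $v=\chi_S-\sigma^{j'}$ is supported in $[\partial S]_t$.

Lemma \ref{lem:words} with $t'=t$ and $\eta=1/2$ gives $\|P_{[\partial F]_t}X_iB_{[\partial S]_t}\|_2\lesssim t\cP^{1/2}$. Now fix a small $\eta$. By the same lemma, for large $K$,
\[
\tr(uX_1vX_2^*)=(2\pi)^{-2}\iint u(x)v(\xi)\,w_1(x,\xi)\overline{w_2(x,\xi)}\,dx\,d\xi+O(t\eta^{1/2}\cP),
\]
where $w_i(x,\xi)=e^{-ix\cdot\xi}\big(\widetilde X_ie^{i\xi\cdot(\cdot)}\big)(x)$.

The function $w_i(\cdot,\xi)$ is obtained from the constant $1$ by applying the smoothed spatial factors and the smoothed multipliers shifted by $\xi$. All intermediate functions have frequencies in a ball that depends only on $t$ and $\eta$. So the shifted multipliers may be cut off smoothly outside that ball, and their convolution kernels then lie in a bounded subset of the Schwartz class. Thus $w_i$ is bounded uniformly in $K$. By dominated convergence, $w_i(x,\xi)$ is a continuous function of the pair of sets $(F-x,S-\xi)$, for local convergence in measure.

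By Steps 1 and 2, $\tr g(T)$ therefore equals, up to the errors above, the integral over $[\partial F]_t\times[\partial S]_t$ of a bounded density. Remove from each edge the points within $C_1\sqrt K$ of its ends. Apart from area $o(\Per(F))$, the set $[\partial F]_t$ is the disjoint union of the rectangles of width $2t$ along the shortened edges. Seen from points of these rectangles, $F$ converges locally to a half-plane. The same holds for $S$. So the density converges uniformly there to a function of the two normals and the two signed distances to the edges. Integrating out the distances, we obtain a function $c_{t,\eta}$, independent of the polygons, with
\begin{equation}\label{eq:local}
\tr g(T)=\iint c_{t,\eta}(\nu_F,\nu_S)\,d\mu_F\,d\mu_S+O\big((t^{-2}+t\eta^{1/2})\cP\big)+o(\cP).
\end{equation}
Since opposite normals carry equal lengths, we may take $c_{t,\eta}$ even in each variable.

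\smallskip\noindent\emph{Step 4: the coefficient.} We test \eqref{eq:local} on the parallelograms
\[
F=\mathsf M([0,a_1]\times[0,a_2]),\qquad S=\mathsf M^{-\top}([0,b_1]\times[0,b_2]),
\]
with $\mathsf M$ fixed, $a_i,b_j\in\{R,2R\}$ and $R\to\infty$. Here $T$ is unitarily equivalent to a tensor product $T_1\otimes T_2$ of one-dimensional operators. By \eqref{eq:BW},
\[
\tr T^k=\tr T_1\tr T_2^k+\tr T_2\tr T_1^k-\tr T_1\tr T_2+O_k(\log^2R).
\]
Since $g(0)=g(1)=0$, this gives
\[
\tr g(T)=\frac{\mathfrak b(g)}{2\pi}(a_1b_1+a_2b_2)+o(R^2)=\frac{\mathfrak b(g)}{8\pi}\cI(F,S)+o(R^2).
\]
Both $\cI(F,S)$ and the integral in \eqref{eq:local} are bilinear in $(a_1,a_2)$ and $(b_1,b_2)$. Comparing coefficients, we find
\[
c_{t,\eta}(\nu,\nu')=\frac{\mathfrak b(g)}{8\pi}|\nu\cdot\nu'|+O_{\mathsf M}(t^{-2}+t\eta^{1/2})
\]
whenever $\nu$ is a normal of $F$ and $\nu'$ is a normal of $S$. Every pair $(\nu,\nu')$ arises in this way. If $\nu\cdot\nu'\neq0$, take $\mathsf M$ with columns $\nu'$ and $\nu^\perp$; otherwise take columns $\nu'$ and $\nu$. Only finitely many pairs are needed. We return to \eqref{eq:local} and let $K\to\infty$, then $\eta\to0$, and then $t\to\infty$.
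\end{proof}

\subsection{The construction}

Fix $\Lambda$, and take the measures of Lemma \ref{lem:chains}. We recall the martingale characterization of $\prec$ (see \cite{Strassen}): if $\alpha\prec\alpha'$, there are probability measures $\pi_t$ with barycenter $t$ such that $\alpha'=\int\pi_t\,d\alpha(t)$.

Let $M$ be a large integer. Let $f_0$ be a fixed continuous piecewise linear function on $[0,1]$ whose slope has distribution $\alpha_0$. To obtain $f_i$ from $f_{i-1}$, cut each linear piece into $M$ equal parts. On a part of slope $t$, replace the function by a piecewise linear one with the same end values and with slope distribution $\pi_t$, using one piece for each atom. Then $f_i'$ has distribution $\alpha_i$, and $|f_i-f_{i-1}|\le3M^{-i}$. The pieces of $f_i$ have lengths comparable to $M^{-i}$, with constants independent of $M$. Construct $h_0,\dots,h_n$ in the same way from $\beta_0,\dots,\beta_n$.

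Define $R$ by $R^2=M^{n+1/2}$, and put
\[
F_i=R\,\{x:0<x_1<1,\ 0<x_2-f_i(x_1)<1\},\qquad S_j=R\,\{\xi:0<\xi_2<1,\ 0<\xi_1+h_j(\xi_2)<1\}.
\]
All slopes lie in $[-1,2]$. So these polygons have perimeters between $4R$ and $7R$, and for $h\le R$ the $h$-neighborhoods of their boundaries have area $O(hR)$. The normals to the graphs are proportional to $(-f_i',1)$ and $(1,h_j')$. Including the straight sides, we compute
\[
\cI(F_i,S_j)=4R^2\big(\Gamma(\alpha_i,\beta_j)+2\big).
\]
Write $\Phi_{i,j}=\tr g(T_{F_i,S_j})$, and let $M\to\infty$.

Suppose first that $i+j\le n$. After reciprocal dilations, $F_i$ and $S_j$ are both $K$-large, with $K$ comparable to $RM^{-(i+j)/2}\ge M^{1/4}$. Proposition \ref{prop:poly} gives
\begin{equation}\label{eq:coarse}
\Phi_{i,j}=\frac{\mathfrak b(g)}{2\pi}R^2\big(\Gamma(\alpha_i,\beta_j)+2\big)+o(R^2)\qquad(i+j\le n).
\end{equation}

Suppose next that $i+j\ge n+1$, so that $i,j\ge1$. Put $t=3RM^{-i}$ and $t'=3RM^{-j}$. Then $F_i\triangle F_{i-1}\subset[\partial F_i]_t$ and $S_j\triangle S_{j-1}\subset[\partial S_j]_{t'}$, while $tt'\le9M^{-1/2}\to0$. Letting $M\to\infty$ and then $\eta\to0$ in Lemma \ref{lem:words}, we get $\|P_{[\partial F_i]_t}XB_{[\partial S_j]_{t'}}\|_2=o(R)$ for every word $X$. Telescoping as in Step 3 above yields
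\begin{equation}\label{eq:mixed}
\Phi_{i,j}-\Phi_{i-1,j}-\Phi_{i,j-1}+\Phi_{i-1,j-1}=o(R^2)\qquad(i+j\ge n+1).
\end{equation}

Summing \eqref{eq:mixed} over all such pairs $(i,j)$, we find
\[
\Phi_{n,n}=\Phi_{0,n}+\sum_{i=1}^n\big(\Phi_{i,n-i}-\Phi_{i-1,n-i}\big)+o(R^2).
\]
Every term on the right is covered by \eqref{eq:coarse}. By \eqref{eq:stair},
\[
\liminf_{M\to\infty}\frac{|\tr g(T_{F_n,S_n})|}{\Per(F_n)\Per(S_n)}\ge\frac{|\mathfrak b(g)|\,\Lambda}{98\pi}.
\]
Since $\mathfrak b(g)\neq0$ and $\Lambda$ is arbitrary, the ratio $\tr g(T)/\cP$ is unbounded. This proves Theorem \ref{thm3}.

\end{document}
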